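\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calO}{{\mathcal O}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}

\title{Unimodular orbifold Milnor lattice\\ for an arbitrary finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
W.~Ebeling and S.~M.~Gusein-Zade constructed an orbifold Milnor lattice with a non-degenerate Seifert form for an isolated singularity with an abelian group of symmetries. We construct such a lattice for an arbitrary finite group, with a Seifert form which is unimodular and gives the orbifold monodromy by the classical formula. The lattice has the Sebastiani--Thom property and, for real representations, distinguished bases. We compute its signature in the quasihomogeneous case. The lattice is an equivariant K-group modulo torsion. We prove that this torsion vanishes for all singularities and all subgroups of a given group if and only if the group contains neither $\ZZ_4\times\ZZ_2$ nor $\ZZ_p\times\ZZ_p$ with $p$ an odd prime.
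\end{abstract}

\section{Introduction}\label{sect:intro}
H.~Fan, T.~Jarvis, and Y.~Ruan \cite{FJR} attached a vector space $\calH_{f,G}$, the quantum cohomology group, to a quasihomogeneous isolated singularity $f$ in $n$ variables with an admissible abelian group $G$ of symmetries. It is assembled from the vanishing cohomology of $f$ on the subspaces fixed by the elements of $G$. The definition makes sense for any isolated singularity and any finite group.

For abelian $G$, W.~Ebeling and S.~M.~Gusein-Zade \cite[Theorems~1--3]{EG} constructed a lattice in the homological version of this space. It is preserved by the orbifold monodromy operator $\varphi_{f,G}$ and carries a non-degenerate integer valued Seifert form. Two features of the classical theory are lost in this construction. First, the form is not unimodular: in \cite[Example~2]{EG} one of its orthogonal summands has determinant $128$. Second, the formula expressing the monodromy through the Seifert form contains an auxiliary involution. Later Ebeling and A.~Takahashi \cite{ET} defined an orbifoldized signature and asked for a lattice realizing it. They found one for invertible polynomials in three variables and diagonal subgroups of ${\rm SL}(3,\CC)$.

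Here we construct a different lattice $\Lambda_{f,G}$, for every isolated singularity and every finite group. Its Seifert form $L_{f,G}$ is given by an explicit formula, is unimodular, and satisfies the classical relation $\varphi_{f,G}=(-1)^nL_{f,G}^{-1}L_{f,G}^T$ (Theorem~\ref{theo:main}). The lattice is multiplicative for Sebastiani--Thom sums, it decomposes under invariant perturbations of $f$, and it has distinguished bases if the representation of $G$ is real (Corollary~\ref{cor:ST} and Theorem~\ref{theo:basis}). For quasihomogeneous $f$ we compute the signatures of its intersection forms (Theorem~\ref{theo:sign}). This answers the question of \cite{ET} for every odd number of variables.

The lattice is the quotient of a relative equivariant K-group of the Milnor fibre by its torsion. By J.~Milnor's theorem there is no torsion for the trivial group, and one would like to know how far this extends. We show that $p$-torsion is absent for all singularities and all subgroups of $G$ if and only if every abelian $p$-subgroup of $G$ is cyclic or has exponent $2$ (Theorem~\ref{theo:torsion}).

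The use of K-theory as an integral structure in this context goes back to H.~Iritani \cite{Ir} and to A.~Chiodo, Iritani, and Ruan \cite{CIR}. For simple singularities, T.~Milanov and C.~Zha \cite{MZ} described the Milnor lattice by the relative equivariant K-group of the dual polynomial. Relations of such groups with matrix factorizations are studied in \cite{BD,HLP,Sh}. Our formula for $L_{f,G}$ is modelled on the Riemann--Roch formula of A.~Polishchuk and A.~Vaintrob \cite{PV}. Unimodularity comes from lifting the classical Seifert form to an equivariant Spanier--Whitehead duality. To study the torsion, we observe that the suspension of the Milnor fibre is a slice sphere in the sense of D.~Wilson \cite{Wi}. This lets us replace it by much smaller spaces.

The last section contains examples. They show that distinguished bases need not exist, and they prove the necessity of the condition in Theorem~\ref{theo:torsion}.

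\section{Quantum cohomology group}\label{sect:qcg}
Throughout, $G$ is a finite group, $V=\CC^n$ is a unitary representation of $G$ (not necessarily faithful), and $f:(V,0)\to(\CC,0)$ is a $G$-invariant holomorphic germ with an isolated critical point at the origin. For a subgroup $H\subset G$ we write $V^H$ for the fixed subspace, $n_H$ for its dimension, and $f^H$ for the restriction of $f$ to it. At a point of $V^H$ the differential of $f$ vanishes on the orthogonal complement of $V^H$. Hence $f^H$ has an isolated critical point too. For $g\in G$ we write $V^g$, $n_g$, $f^g$, and we put $N_g=V/V^g$.

Let $B\subset V$ be a small closed ball around the origin, and let
$$
\partial_\pm B=\{x\in\partial B\mid \pm{\rm Re}\,f(x)\ge0\},\qquad X_f=B/\partial_+B .
$$
The pointed $G$-space $X_f$ has the homotopy type of a finite $G$-CW complex. It is equivalent to the unreduced suspension of the Milnor fibre $V_f$, i.e., to the cone of the map $(V_f)_+\to S^0$. For $n=0$ one has $X_f=S^0$. Since $X_f^H=X_{f^H}$, Milnor's theorem \cite{Mi} gives the following.
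\begin{itemize}
\item[(M)] For every subgroup $H$, the reduced integral homology of $X_f^H$ is a non-zero free abelian group concentrated in degree $n_H$.
\end{itemize}
Put $\calH_f=\widetilde H^n(X_f;\CC)=\widetilde H^{n-1}(V_f;\CC)$. An element $h\in G$ maps $\calH_{f^g}$ to $\calH_{f^{hgh^{-1}}}$.

\begin{definition}[cf.\ \cite{FJR,EG2}]
The {\em quantum cohomology group} of $(f,G)$ is
$$
\calH_{f,G}=\Big(\bigoplus_{g\in G}\calH_{f^g}\Big)^G .
$$
We write its elements as $a=(a_g)$. For $i=0,1$, the terms with $n_g\equiv i\bmod2$ form a summand $\calH^i_{f,G}$.
\end{definition}

\section{Orbifold monodromy operator}\label{sect:mono}
The argument of $f$ defines an open book decomposition of $\partial B$. By averaging a vector field one gets a $G$-equivariant flow $\rho_\theta$ on $\partial B$ which preserves $\{f=0\}$ and increases $\arg f$ by $\theta$. We extend it radially to $B$. The classical monodromy operator on $\calH_f$ is $\varphi_f=\rho_{2\pi}^*$. Since $\rho_\pi$ interchanges $\partial_+B$ and $\partial_-B$, there is a $G$-map
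$$
\Delta:S^V=B/\partial B\to X_f\wedge X_f,\qquad x\mapsto x\wedge\rho_\pi(x).
$$
The classical Seifert form, transferred to cohomology, is
\begin{equation}\label{eq:classical}
L_f(a,b)=(-1)^{n(n+1)/2}\,\big\langle\Delta^*(a\times b),[S^V]\big\rangle .
\end{equation}
The factor in front changes the normalization of \cite{AGV,EG} so that the Sebastiani--Thom formula has no sign. We use the following classical facts (see \cite[Chapter~2]{AGV}).
\begin{itemize}
\item[(L1)] The form $L_f$ is unimodular on $\widetilde H^n(X_f;\ZZ)$, and $L_f(b,a)=(-1)^nL_f(\varphi_fa,b)$. (The first statement is Lefschetz duality for $(B;\partial_+B,\partial_-B)$. The second follows by pulling back along $\rho_\pi$.)
\item[(L2)] One has $X_{f_1\oplus f_2}\simeq X_{f_1}\wedge X_{f_2}$ and $L_{f_1\oplus f_2}=L_{f_1}\otimes L_{f_2}$.
\item[(L3)] For a non-degenerate critical point, $L_f=(1)$. Let $f_j$ be the germs of a small perturbation of $f$ at its critical points. A distinguished system of paths to the critical values gives an equivalence $X_f\simeq\bigvee X_{f_j}$. In it $L_f$ is block triangular with respect to the order of the paths, with diagonal blocks $L_{f_j}$. Blocks with the same critical value are orthogonal.
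\end{itemize}
The equivalences in (L2) and (L3) are built from inclusions and from flows which can be chosen invariant. Therefore they are equivariant, and on fixed point sets they restrict to the corresponding equivalences for the germs $f^H$.

If $g\in G$ has the eigenvalues $\exp(2\pi ir_j)$ on $V$, $0\le r_j<1$, one puts $\age(g)=\sum r_j$. Thus $\det(g)=\exp(2\pi i\age(g))$. For abelian groups the next definition is that of \cite{EG}.

\begin{definition}
The {\em orbifold monodromy operator} on $\calH_{f,G}$ is given by $(\varphi_{f,G}\,a)_g=\det(g)\,\varphi_{f^g}a_g$.
\end{definition}

\section{Equivariant K-groups}\label{sect:K}
We work in the $G$-equivariant stable homotopy category \cite{LMS}. A {\em finite $G$-spectrum} is a retract of a desuspension, by a representation, of a finite pointed $G$-CW complex. Such a spectrum $Y$ has a dual $DY$ and finitely generated homotopy groups $\pi_j^H(Y)$. The geometric fixed point functors $\Phi^H$ extend the fixed point functors of spaces. They preserve cofibre sequences, smash products and duals.

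We call $Y$ {\em $k$-connective} if $\pi^H_j(Y)=0$ for all $j<k$ and all $H$. The following standard fact is obtained from the isotropy separation sequence by induction on $|H|$ and from the Hurewicz theorem (cf.\ \cite[\S1.3]{Wi}).
\begin{itemize}
\item[(C)] A finite $G$-spectrum $Y$ is $k$-connective if and only if $H_j(\Phi^HY;\ZZ)=0$ for all $j<k$ and all $H$. In particular, a map of finite $G$-spectra inducing isomorphisms on the homology of all $\Phi^H$ is an equivalence.
\end{itemize}

Let $K_G^i(Y)$, $i\in\ZZ/2$, be the (reduced) equivariant complex K-groups. They are finitely generated abelian groups and modules over the representation ring $R(G)$. We need the equivariant Chern character \cite{AS} and the Thom isomorphism \cite{At}.
\begin{itemize}
\item[(K1)] There is a natural multiplicative isomorphism
$$
\ch=(\ch_g):K^i_G(Y)\otimes\CC\to\Big(\bigoplus_{g\in G}\ \bigoplus_{j\equiv i\bmod 2}H^j(\Phi^{\langle g\rangle}Y;\CC)\Big)^G .
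$$
For a vector bundle $E$ one has $\ch_gE=\sum_\lambda\lambda\ch(E_\lambda)$, where $E_\lambda$ are the eigenbundles of $g$ over its fixed point set.
\item[(K2)] Let $W$ be a real representation of $G$ which lifts to ${\rm Spin}^c(W)$. Multiplication by the Thom class $u_W$ is an isomorphism $K_G^i(Y)\to K_G^{i+\dim W}(Y\wedge S^W)$. The class $\ch_gu_W$ is $c_g$ times an orientation class of $W^g$, where $|c_g|^2=\det(1-g\,|\,W/W^g)$. For the complex representation $V$, its Koszul class $u_V$ and the complex orientation, one has $c_g=\det(1-g^{-1}\,|\,N_g)$.
\end{itemize}
Complex representations lift to ${\rm Spin}^c$. If $H^3(G;\ZZ)=0$, so do all oriented real representations.

The following lemma is a form of M.~B\"okstedt's universal coefficient theorem (see \cite{JL}). We include the proof because we need to know the pairing.

\begin{lemma}\label{lem:dual}
Let $Y$ be a finite $G$-spectrum. The pairing
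$$
K_G^{-i}(DY)\times K^i_G(Y)\to R(G)\to\ZZ,
$$
where the last map is the dimension of the invariant part, is unimodular modulo torsion. The finite groups $\Tors K_G^i(Y)$ and $\Tors K_G^{1-i}(DY)$ are dual to each other.
\end{lemma}

\begin{proof}
The pairing defines a natural map
$$
K_G^{-i}(DY;\QQ/\ZZ)\to\Hom(K^i_G(Y),\QQ/\ZZ)
$$
between homology theories in $Y$. For $Y=G/H_+$ it comes from the pairing $(\chi,\psi)\mapsto\dim(\chi\otimes\psi)^H$ on $R(H)$, which is unimodular. Hence the map is an isomorphism for orbits, and therefore for all finite $G$-spectra. The maximal divisible subgroups of the two sides are $K_G^{-i}(DY)\otimes\QQ/\ZZ$ and $\Hom(K_G^i(Y)/\Tors,\QQ/\ZZ)$. This gives the first statement. The quotients by them are $\Tors K_G^{1-i}(DY)$ and $\Hom(\Tors K_G^i(Y),\QQ/\ZZ)$. This gives the second one.
\end{proof}

\section{Orbifold Milnor lattice and orbifold Seifert form}\label{sect:lattice}
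By (M) and (K1), the Chern character identifies $K^i_G(X_f)\otimes\CC$ with $\calH^i_{f,G}$.

\begin{definition}
The {\em orbifold Milnor lattice} is $\Lambda_{f,G}=\Lambda^0_{f,G}\oplus\Lambda^1_{f,G}$, where
$$
\Lambda^i_{f,G}=\ch K_G^i(X_f)\cong K^i_G(X_f)/\Tors .
$$
The {\em orbifold Seifert form} on $\calH_{f,G}$ is
\begin{equation}\label{eq:L}
L_{f,G}(a,b)=\frac1{|G|}\sum_{g\in G}\frac{L_{f^g}(a_g,b_{g^{-1}})}{\det(1-g\,|\,N_g)}\,.
\end{equation}
\end{definition}

The summands $\Lambda^0_{f,G}$ and $\Lambda^1_{f,G}$ are orthogonal. For the trivial group one gets $\widetilde H^n(X_f;\ZZ)$ with the form $L_f$, since the Chern character is an integral isomorphism on spheres. As usual, we also regard a form $L$ as the map $a\mapsto L(a,\cdot)$ to the dual space.

\begin{theorem}\label{theo:main}
For every finite group $G$ and every invariant germ $f$ with an isolated critical point, $\Lambda_{f,G}$ is a lattice of full rank in $\calH_{f,G}$, and $\varphi_{f,G}$ is an automorphism of it. The form $L_{f,G}$ is integer valued and unimodular on $\Lambda_{f,G}$, and
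\begin{equation}\label{eq:mono}
\varphi_{f,G}=(-1)^nL_{f,G}^{-1}L_{f,G}^T\,.
\end{equation}
\end{theorem}

\begin{proof}
The lattice has full rank by (K1). The operator $\varphi_{f,G}$ is induced by the automorphism $x\mapsto\det V\otimes\rho_{2\pi}^*x$ of $K^i_G(X_f)$.

The map $\Delta$ is adjoint to a map
$$
\delta:S^V\wedge DX_f\to X_f .
$$
On the homology of $\Phi^H$ it induces the map $\widetilde H^{n_H}(X_{f^H};\ZZ)\to\widetilde H_{n_H}(X_{f^H};\ZZ)$ defined by $\pm L_{f^H}$. By (L1) and (C), $\delta$ is an equivalence. Lemma~\ref{lem:dual} and (K2) now show that
$$
(x,y)\mapsto\dim\big(\Delta^*(x\times y)/u_V\big)^G
$$
is an integer valued form on $K^i_G(X_f)$ which is unimodular modulo torsion.

Let us represent $K^i_G(X_f)$ as $K_G^0(S^i\wedge X_f)$, $i=0,1$. Complex conjugation of bundles is an automorphism $x\mapsto\bar x$ of this group. The class $\ch_gx$ vanishes unless $n_g\equiv i\bmod 2$, and then it has degree $n_g+i$ on $S^i\wedge X_f^g$. Therefore
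$$
\ch_{g^{-1}}\bar x=(-1)^{(n_g+i)/2}\ch_gx=(-1)^{n_g(n_g+1)/2}\ch_gx .
$$
This is the sign which appears in (\ref{eq:classical}). By (K2), the character of the virtual representation $\Delta^*(\bar x\times y)/u_V$ takes at $g^{-1}$ the value
$$
\varepsilon\,\frac{L_{f^g}(\ch_gx,\ch_{g^{-1}}y)}{\det(1-g\,|\,N_g)}\,.
$$
Here the sign $\varepsilon$ comes from the suspension coordinates and depends only on $i$. The average over $G$ is $\varepsilon L_{f,G}(\ch x,\ch y)$. Hence $L_{f,G}$ is integer valued and unimodular on $\Lambda^i_{f,G}$.

Finally, $\det(1-g^{-1}|N_g)=(-1)^{n-n_g}\det(g)^{-1}\det(1-g|N_g)$. Replacing $g$ by $g^{-1}$ in (\ref{eq:L}) and using (L1), we get
$$
L_{f,G}(b,a)=\frac1{|G|}\sum_{g\in G}
\frac{(-1)^{n_g}L_{f^g}(\varphi_{f^g}a_g,b_{g^{-1}})}{\det(1-g^{-1}\,|\,N_g)}
=(-1)^nL_{f,G}(\varphi_{f,G}\,a,b).
$$
This is (\ref{eq:mono}).
\end{proof}

\begin{corollary}\label{cor:ST}
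One has $\Lambda_{f_1\oplus f_2,G_1\times G_2}=\Lambda_{f_1,G_1}\otimes\Lambda_{f_2,G_2}$ and $L_{f_1\oplus f_2,G_1\times G_2}=L_{f_1,G_1}\otimes L_{f_2,G_2}$.
\end{corollary}

\begin{proof}
The equality of the forms follows from (L2) and (\ref{eq:L}). The external product in K-theory makes the tensor product a sublattice of finite index in $\Lambda_{f_1\oplus f_2,G_1\times G_2}$. Both lattices are unimodular, so the index is $1$.
\end{proof}

\begin{remark}
In the setting of \cite{FJR}, the numerator in (\ref{eq:L}) is, up to sign, the pairing of the FJRW-theory between the sectors of $g$ and $g^{-1}$. Thus $L_{f,G}$ differs from that pairing only by explicit weights. A relation of this kind was asked for in \cite[Section~7]{EG}.
\end{remark}

\section{Distinguished bases}\label{sect:bases}
Let $W$ be a real orthogonal representation of $G$ and let $q_W$ be its quadratic form, extended to $W\otimes\CC$. Then $X_{q_W}\simeq S^W$. We call $V$ {\em real} if it has the form $W\otimes\CC$. Note that, by (K1),
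\begin{equation}\label{eq:real}
a_{g^{-1}}=\overline{a_g}\qquad\text{for }a\in\Lambda_{f,G}.
\end{equation}

\begin{lemma}\label{lem:stab}
If $W$ lifts to ${\rm Spin}^c(W)$, then multiplication by $\ch u_W$ is an isometry of $\Lambda_{f,G}$ onto $\Lambda_{f\oplus q_W,G}$.
\end{lemma}

\begin{proof}
The map is bijective by (K2). By (L2), (L3) and (\ref{eq:real}), it multiplies the term of $g$ in (\ref{eq:L}) by $|c_g|^2/\det(1-g\,|\,W/W^g)=1$.
\end{proof}

The freeness in the next statement is due to M.~Karoubi \cite{Ka}; see also \cite{EP}.

\begin{proposition}\label{prop:Morse}
For every real representation $W$, the groups $K^i_G(S^W)$ are free, and the lattices $\Lambda^i_{q_W,G}$ have orthonormal bases for $L_{q_W,G}$.
\end{proposition}

\begin{proof}
Let $\sigma=\det W$ and $G'=\ker\sigma$. The representation $W'=W\oplus\sigma$ is oriented. The covering ${\rm Spin}(W')\to{\rm SO}(W')$ induces central extensions $\widetilde G$ and $\widetilde G'$ of $G$ and $G'$ by an element $z$ of order $2$. Let $\calI$ and $\calI'$ be the sets of irreducible characters of these extensions on which $z$ acts as $-1$. Let $u$ be the spin Thom class of $W'$, with the coefficients $c_g$ of (K2). The group $K^*_G(S^{W'})$ is the summand of $K^*_{\widetilde G}(S^{W'})$ on which $z$ acts trivially. Hence
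$$
K_G^*(S^{W'})=\ZZ[\calI]\,u,\qquad K_{G'}^*(S^{W'})=\ZZ[\calI']\,u,
$$
both in degree $\dim W'$. If $\sigma$ is trivial, then $S^{W'}$ is the suspension of $S^W$. In this case the classes $\chi u$, $\chi\in\calI$, form an orthonormal basis by Lemma~\ref{lem:stab} and the orthogonality of characters.

Let $\sigma$ be non-trivial. As $\sigma\oplus\sigma$ is complex, we may replace $W$ by $W''=W'\oplus\sigma$. There is a cofibre sequence
$$
G/G'_+\wedge S^{W'}\to S^{W'}\to S^{W''}.
$$
So the two K-groups of $S^{W''}$ are the kernel and the cokernel of the restriction $\ZZ[\calI]\to\ZZ[\calI']$ to a subgroup of index $2$. By Clifford theory, the kernel has a basis of elements $\chi-\sigma\chi$, one for each pair $\chi\ne\sigma\chi$. The cokernel is free, and a basis is given by one character $\psi$ from each pair $\psi\ne\psi'$ of characters conjugate under $\widetilde G$.

A class of the first kind has the components $\pm(\chi-\sigma\chi)(g)c_g$. They vanish on $G'$, and outside $G'$ the denominator in (\ref{eq:L}) is $2|c_g|^2$. A class of the second kind has the components $\pm(\psi-\psi')(g)c_g$ on $G'$, where the denominator is $|c_g|^2$, and zero components elsewhere. Thus the values of the form on the two bases are
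$$
\tfrac12\langle\chi_1-\sigma\chi_1,\chi_2-\sigma\chi_2\rangle_{\widetilde G}
\qquad\text{and}\qquad
\tfrac12\langle\psi_1-\psi_1',\psi_2-\psi_2'\rangle_{\widetilde G'}\,.
$$
Both bases are orthonormal.
\end{proof}

Let $F$ be a small invariant perturbation of $f$ whose critical orbits $Gp_1,\dots,Gp_r$ have distinct critical values. Let $G_j$ be the isotropy group of $p_j$ and let $f_j$ be the germ of $F-F(p_j)$ at $p_j$.

\begin{theorem}\label{theo:basis}
{\rm (i)} A distinguished system of paths to the critical values of $F$ defines a decomposition $\Lambda^i_{f,G}=\bigoplus_j\Lambda^i_{f_j,G_j}$. In it $L_{f,G}$ is block triangular with diagonal blocks $L_{f_j,G_j}$.

{\rm (ii)} If $V$ is real, then the groups $K^i_G(X_f)$ are free, and $\Lambda_{f,G}$ has a basis in which $L_{f,G}$ is upper triangular with $1$ on the diagonal.
\end{theorem}

\begin{proof}
(i) The equivalence in (L3) reads $X_f\simeq\bigvee_jG_+\wedge_{G_j}X_{f_j}$. Hence $K^i_G(X_f)=\bigoplus_jK^i_{G_j}(X_{f_j})$. The critical points of $F^g$ are the critical points of $F$ fixed by $g$, and the same paths serve for all $g$. So every term of (\ref{eq:L}) is block triangular with respect to the same order. On the $j$-th block, (\ref{eq:L}) is $1/|G|$ times a sum over the pairs $(p,g)$ with $p\in Gp_j$ and $gp=p$. All $|G|/|G_j|$ points $p$ contribute equally, and one gets $L_{f_j,G_j}$.

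(ii) For a real representation, $f$ has an invariant Morse perturbation \cite{Wa,Ro}. Let us recall why. Given a degenerate critical orbit, choose an invariant polynomial with the $2$-jet $q_W(x-p)$ at each point $p$ of the orbit. Adding a small generic multiple of it makes these points non-degenerate and decreases the sum of the Milnor numbers of the degenerate points. One repeats this step, and then separates the critical values of different orbits in the same way, using constant jets.

By the equivariant Morse lemma, each $f_j$ is now of the form $q_{W_j}$ for a real representation $W_j$ of $G_j$. It remains to apply (i) and Proposition~\ref{prop:Morse}.
\end{proof}

We call the bases obtained in this way {\em distinguished}.

\section{Intersection forms}\label{sect:inter}
By (\ref{eq:mono}), the form $-L_{f,G}+(-1)^nL_{f,G}^T$ equals $L_{f,G}(\varphi_{f,G}-1)$, as in the classical case. It is $(-1)^{n-1}$-symmetric on the whole lattice. Following \cite{EG}, we also consider two symmetric forms.

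\begin{definition}
The {\em quantum} and the {\em orbifold intersection form} are given on $\Lambda^i_{f,G}$ by
$$
S^{\rm qua}_{f,G}=-(L_{f,G}+L_{f,G}^T),\qquad S^{\rm orb}_{f,G}=(-1)^i(L_{f,G}+L_{f,G}^T).
$$
\end{definition}

Both forms are even and invariant under $\varphi_{f,G}$. The vectors of a distinguished basis have square $-2$ for $S^{\rm qua}_{f,G}$. By (\ref{eq:mono}), $(-1)^{n-1}\varphi_{f,G}$ is the Coxeter element of such a basis.

Now let $f$ be quasihomogeneous of degree $1$ and let $G$ preserve the weights. The space $\Omega_f=\Omega^n/df\wedge\Omega^{n-1}$ is graded, $dx_j$ having the weight of $x_j$. We use the Hodge--Riemann relations for J.~H.~M.~Steenbrink's Hodge structure \cite{St}, in the form involving the Seifert form (\cite{Ne}, \cite[Section~4]{BH}). In our normalization they read as follows. There is a decomposition $\calH_f=\bigoplus_\alpha\calH_{f,\alpha}$, preserved by the symmetries, with $\calH_{f,\alpha}\cong(\Omega_f)_\alpha$ equivariantly and $\varphi_f=e^{2\pi i\alpha}$ on $\calH_{f,\alpha}$. It is orthogonal for the form $L_f(v,\overline w)$, and
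\begin{equation}\label{eq:HR}
e^{\pi i(\alpha-n/2)}L_f(v,\overline v)>0\qquad\text{for }0\ne v\in\calH_{f,\alpha}.
\end{equation}

The {\em exponents} of $(f,G)$ are the numbers $q=\alpha+\age(g)$, where $g$ runs through representatives of the conjugacy classes. The multiplicity is the dimension of the part of $(\Omega_{f^g})_\alpha$ invariant under the centralizer of $g$ (cf.\ \cite{ET,EG2}). We give such an exponent the parity of $n_g$.

\begin{theorem}\label{theo:sign}
The numbers of negative, zero and positive squares of $S^{\rm qua}_{f,G}$ on $\Lambda^i_{f,G}$ are the numbers of exponents $q$ of parity $i$ for which $\cos\pi(q-n/2)$ is positive, zero and negative respectively. In particular,
\begin{equation}\label{eq:sign}
{\rm sign}\,S^{\rm orb}_{f,G}=\sum_q(-1)^{n_g}\sgn\cos\pi(q-n/2).
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{eq:real}), the Hermitian extension of $S^{\rm qua}_{f,G}$ to $\calH_{f,G}$ takes at $a$ the value
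$$
-\frac2{|G|}\,{\rm Re}\sum_{g\in G}\frac{L_{f^g}(a_g,\overline{a_g})}{\det(1-g\,|\,N_g)}\,.
$$
Different conjugacy classes and different degrees $\alpha$ give orthogonal summands. For $0<r<1$ one has $1-e^{2\pi ir}=2\sin(\pi r)\,e^{\pi i(r-1/2)}$. So the denominator is a positive multiple of $e^{\pi i(\age(g)-(n-n_g)/2)}$. By (\ref{eq:HR}) for $f^g$, the term with $0\ne a_g\in\calH_{f^g,\alpha}$ is a positive multiple of $e^{-\pi i(q-n/2)}$. This proves the statement.
\end{proof}

\begin{remark}
Let $n$ be odd. The orbifoldized signature of \cite[Section~3]{ET} is obtained by substituting the orbifold $\chi_y$-genus $\sum_q(-1)^{n_g}y^{q-n/2}$ into the Fourier series of $\sgn\sin\pi q$. Up to an overall sign fixed by the conventions, it is the right hand side of (\ref{eq:sign}). Thus it is realized by the even lattice $(\Lambda_{f,G},\pm S^{\rm orb}_{f,G})$.
\end{remark}

\section{Equivariant bouquets}\label{sect:bouquets}
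To study the torsion of $K^*_G(X_f)$, we keep only the property (M).

\begin{definition}
Let $\nu$ be an integer valued function on the subgroups of $G$. A finite $G$-spectrum $Y$ is a {\em $\nu$-bouquet} if, for every $H$, the integral homology of $\Phi^HY$ is free and concentrated in degree $\nu(H)$. It is {\em full} if this homology is non-zero for every $H$. A {\em permutation spectrum} is a retract of $T_+$ for a finite $G$-set $T$.
\end{definition}

Thus $X_f$ is a full $\nu_V$-bouquet, where $\nu_V(H)=\dim_\CC V^H$. Bouquets are the slice spheres of \cite{Wi}, and the next lemma is in the spirit of that paper.

\begin{lemma}\label{lem:compare}
{\rm (i)} Every $0$-bouquet is a permutation spectrum.

{\rm (ii)} Let $X$ and $Y$ be $\nu$-bouquets and let $Y$ be full. Then $K^i_G(X)$ is a direct summand of a finite direct sum of groups $K^i_H(Y)$, $H\subset G$.
\end{lemma}

\begin{proof}
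(i) A $0$-bouquet $Y$ is $0$-connective by (C). Choose a map $T_+\to Y$ which is onto on all $\pi_0^H$. Its cone $C$ is $1$-connective. By (C), so is $DY\wedge C$. Hence every map $Y\to C$ is null, and $T_+\to Y$ has a section.

(ii) Since $Y$ is full, the evaluation $DY\wedge Y\to S^0$ is onto on $H_0$ of every $\Phi^H$. By (C) its cone is $1$-connective, so it has a section. Therefore $X$ is a retract of $(X\wedge DY)\wedge Y$. The spectrum $X\wedge DY$ is a $0$-bouquet. By (i), $X$ is a retract of some $T_+\wedge Y$.
\end{proof}

\begin{corollary}
Whether $\bigoplus_{H\subset G}K^i_H(X_f)$ has $p$-torsion depends only on the function $\nu_V$, and not on the germ $f$.
\end{corollary}

\begin{proposition}\label{prop:cyclic}
Let $G$ be cyclic of order $p^k$, $p$ a prime. Then $K^*_G(Y)$ is free for every $\nu$ and every $\nu$-bouquet $Y$.
\end{proposition}

\begin{proof}
Let $C_j\subset G$ be the subgroup of order $p^j$. If $U$ is a one-dimensional complex representation with kernel $C_j$, then $\dim_\RR U^{C_l}$ is $2$ for $l\le j$ and $0$ otherwise. Smashing with positive or negative powers of the spheres $S^U$ does not change the K-groups. So we may assume that $\nu$ takes only the values $0$ and $1$.

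Then $Y$ is $0$-connective. Choose a map $P_0=T_+\to Y$ which is onto on all $\pi_0^H$, and let $P_1$ be its fibre. It is $0$-connective, and the exact homology sequences show that it is a $0$-bouquet. By Lemma~\ref{lem:compare} it is a permutation spectrum. Write $A=K^0_G$. The group $K_G^1$ vanishes on permutation spectra, so $K^0_G(Y)$ and $K^1_G(Y)$ are the kernel and the cokernel of $A(P_0)\to A(P_1)$. The kernel is free. For a contravariant functor $M$ on permutation spectra, let $Q(M)$ denote the cokernel of $M(P_0)\to M(P_1)$. We have to show that $Q(A)$ is free.

Let $t$ be a faithful character of $G$ and let $\phi_j\in R(G)$ be the $p^j$-th cyclotomic polynomial in $t$. Put $A_j=\phi_0\cdots\phi_{j-1}A$. Thus $A_0=A$ and $A_{k+1}=0$. Let $A_j'$ be the kernel of the surjection $\phi_j:A_j\to A_{j+1}$.

Fix $j\le k$ and a generator $g$ of $C_j$. Put $\zeta=t(g)$ and $c=(\phi_0\cdots\phi_{j-1})(\zeta)\ne0$. Let $N(P)=H^0(\Phi^{C_j}P;\ZZ)$. This is a module over $\Gamma=G/C_j$; let $\tau=\sum_{\gamma\in\Gamma}\gamma$. We claim that $c^{-1}\ch_g:A_j\to N\otimes\CC$ induces natural isomorphisms
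\begin{equation}\label{eq:layers}
A_j/A_{j+1}\cong N^\Gamma\otimes\ZZ[\zeta],\qquad A_j'\cong(\tau N)\otimes\ZZ[\zeta].
\end{equation}
It is enough to check this on an orbit $G/C_l$. For $l<j$ all terms vanish. For $l\ge j$ one has $A_j\cong\ZZ[t]/(\phi_j\cdots\phi_l)$, and the map sends a polynomial to the constant function on the orbit given by its value at $\zeta$. This gives the first isomorphism. The ideal $A'_j$ is generated by $\phi_{j+1}\cdots\phi_l$, whose value at $\zeta$ is $p^{l-j}$. Since $\tau N=p^{l-j}N^\Gamma$, the second isomorphism follows.

The kernel and the cokernel of $N(P_0)\to N(P_1)$ are $H^0(\Phi^{C_j}Y;\ZZ)$ and $H^1(\Phi^{C_j}Y;\ZZ)$. There are two cases.

If $\nu(C_j)=0$, this map is onto. Then $Q(\tau N)=0$, so $Q(A_j')=0$ by (\ref{eq:layers}), and $Q(A_j)\cong Q(A_{j+1})$.

If $\nu(C_j)=1$, the map is injective with a free cokernel. The same then holds for its restriction to the $\Gamma$-invariants. By (\ref{eq:layers}) and the snake lemma, $Q(A_j)$ is an extension of the free group $Q(A_j/A_{j+1})$ by $Q(A_{j+1})$.

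By descending induction on $j$, all the groups $Q(A_j)$ are free.
\end{proof}

\section{Torsion}\label{sect:torsion}
For a prime $p$, consider the following condition on a finite group:
\begin{itemize}
\item[$(*_p)$] every abelian $p$-subgroup is cyclic or has exponent $2$.
\end{itemize}
It means that there is no subgroup $\ZZ_p\times\ZZ_p$ if $p$ is odd, and no subgroup $\ZZ_4\times\ZZ_2$ if $p=2$.

\begin{lemma}\label{lem:groups}
A $p$-group $P$ satisfying $(*_p)$ is cyclic, or $p=2$ and it is elementary abelian, dihedral, generalized quaternion or semidihedral.
\end{lemma}

\begin{proof}
If all abelian normal subgroups of $P$ are cyclic, then $P$ is cyclic or a dihedral, generalized quaternion or semidihedral $2$-group \cite[Theorem~5.4.10]{Go}. Otherwise let $A$ be a non-cyclic maximal abelian normal subgroup. Then $p=2$, and $A$ is elementary abelian and equal to its own centralizer. Suppose that $A\ne P$. A subgroup containing $A$ with index $2$ is non-abelian, so it has an element $x$ of order $4$. This element acts on $A$ as an involution, whence $|C_A(x)|^2\ge|A|$. By $(*_2)$ the abelian group $\langle x,C_A(x)\rangle$ is cyclic. Hence $|C_A(x)|=2$ and $|A|=4$. Since $P/A$ embeds in ${\rm Aut}\,A$, the group $P$ is dihedral of order $8$.
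\end{proof}

\begin{proposition}\label{prop:pgroups}
Let $P$ be a $p$-group satisfying $(*_p)$ and let $V$ be a complex representation of $P$. Then $K^*_P(Y)$ is free for every $\nu_V$-bouquet $Y$.
\end{proposition}

\begin{proof}
We use induction on $|P|$. Cyclic groups are covered by Proposition~\ref{prop:cyclic}. Suppose that $\nu_V(H)=\dim_\RR W^H$ for a real representation $W$ and all $H$. Then $S^W$ is a full $\nu_V$-bouquet, and the statement follows from Lemma~\ref{lem:compare} and Proposition~\ref{prop:Morse}. This covers elementary abelian $2$-groups and dihedral groups, all of whose representations are real.

Let $P$ be generalized quaternion or semidihedral, with centre $Z$. In the first case let $S$ be the trivial subgroup. In the second case let $S$ be generated by a non-central involution; all of these are conjugate. A subgroup not containing $Z$ is trivial or conjugate to $S$. The representations of $P/Z$ are real. The other irreducible representations of $P$ are two-dimensional and have the same dimension function $\nu_0$. It is $2$ on the trivial subgroup, $1$ on the non-central subgroups of order $2$, and $0$ on the other subgroups. Moreover, $2\nu_0$ is the dimension function of the underlying real representation. So it remains to treat the case
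$$
\nu_V(H)=\nu_0(H)+\dim_\RR W^H
$$
with a real representation $W$. Put $d=\dim W$.

Attach free orbits of edges to the set $P/S$ so as to get a finite connected graph $\Gamma$ which is not a tree. The cone $Y_0$ of $\Gamma_+\to S^0$ is a full $\nu_0$-bouquet. (A non-central involution fixes at least two vertices, since $Z$ acts freely on $P/S$.) We first show that $K_P^{d+1}(Y_0\wedge S^W)$ is free.

The space $Y_0$ is obtained from the cone $Y_1$ of $P/S_+\to S^0$ by attaching free $2$-cells. As $K^{d+1}(S^{d+2})=0$, our group embeds in $K_P^{d+1}(Y_1\wedge S^W)$. There is an exact sequence
$$
K_P^d(S^W)\stackrel{r}{\to}K^d_S(S^W)\to K_P^{d+1}(Y_1\wedge S^W)\to K_P^{d+1}(S^W).
$$
The last group is free, so it suffices to show that the cokernel of $r$ is free. The Schur multiplier $H^3(P;\ZZ)$ vanishes. By (K2) we may therefore replace $W$ by $0$ if $\sigma=\det W$ is trivial, and by $\sigma$ otherwise.

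For $W=0$, the map $r:R(P)\to R(S)$ is onto, because $S$ meets the commutator subgroup trivially. Let $W=\sigma$ and $P'=\ker\sigma$. Then $K_P^1(S^\sigma)$ is the cokernel of $R(P)\to R(P')$. If $S\not\subset P'$, the same description gives $K^1_S(S^\sigma)=0$. If $S\subset P'$, then $K^1_S(S^\sigma)=R(S)$ and $r(\psi)=\pm(\psi-\psi')|_S$, where $\psi'$ is the conjugate of $\psi\in R(P')$. We claim that the image of $r$ is the augmentation ideal of $R(S)$, so that the cokernel is $\ZZ$. This is clear for trivial $S$. Otherwise $P'$ is the dihedral maximal subgroup of $P$. Its two classes of non-central involutions are interchanged by $P$. A one-dimensional character $\psi$ separating them gives a generator of the ideal.

So $K_P^{d+1}(Y_0\wedge S^W)$ is free. By Lemma~\ref{lem:compare} and the induction hypothesis, $K_P^{d+1}(Y)$ is free for every $\nu_V$-bouquet $Y$. Now $S^V\wedge DY$ is a $\nu_V$-bouquet as well. Hence $K_P^{d+1}(DY)$ is free, and by Lemma~\ref{lem:dual} so is $K^d_P(Y)$.
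\end{proof}

\begin{theorem}\label{theo:torsion}
For a finite group $G$ and a prime $p$, the following are equivalent.
\begin{itemize}
\item[{\rm (i)}] Every abelian $p$-subgroup of $G$ is cyclic or has exponent $2$.
\item[{\rm (ii)}] For every subgroup $H\subset G$, every representation of $H$ and every invariant germ $f$ on it with an isolated critical point, the group $K^*_H(X_f)$ has no $p$-torsion.
\end{itemize}
If $G$ is abelian, it is enough to take $H=G$ in {\rm (ii)}.
\end{theorem}

\begin{proof}
Assume (i). It passes to subgroups, so we may take $H=G$. Consider the subgroups $E=C\times P$, where $P$ is a $p$-group and $C$ is cyclic of order prime to $p$. By Brauer's theorem \cite[\S10.2]{Se}, the characters induced from them span a subgroup of $R(G)$ of finite index prime to $p$. By Frobenius reciprocity, the $p$-torsion of $K^*_G(X_f)$ therefore embeds in the sum of the groups $K^*_E(X_f)$.

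Let $\calO=\ZZ_{(p)}[e^{2\pi i/|C|}]$. For a finite pointed $E$-CW complex $X$, the decomposition into eigenbundles, weighted by the eigenvalues as in (K1), gives a natural map
$$
K_E^*(X)\otimes\calO\to\bigoplus_{c\in C}\big(K^*_P(X^c)\otimes\calO\big)^C .
$$
Both sides are cohomology theories, since $|C|$ is invertible in $\calO$. Every subgroup of $E$ is a product $C'\times P'$. On the corresponding orbit the map is the isomorphism $R(C')\otimes\calO\to\bigoplus_{c\in C'}\calO$, tensored with $R(P')$. So the map is always an isomorphism. For $X=X_f$, the right hand side is torsion free by (M) and Proposition~\ref{prop:pgroups}, applied to the representations $V^c$ of $P$. This proves (ii).

If (i) fails, then $G$ has a subgroup $H$ isomorphic to $\ZZ_p\times\ZZ_p$ with $p$ odd, or to $\ZZ_4\times\ZZ_2$ with $p=2$. Germs with $p$-torsion for these groups are given in Examples~\ref{ex:odd} and~\ref{ex:two} below. If $G$ is abelian, then $H$ is also isomorphic to a quotient of $G$. Letting $G$ act through it, one gets $K^*_H(X_f)$ as a direct summand of $K_G^*(X_f)$. (By (K2), one can make the action faithful by adding $q_W$ for a faithful complex representation $W$.)
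\end{proof}

\begin{remark}
For non-abelian groups one cannot omit the subgroups in (ii). All representations of a symmetric group are real. So its K-groups are free by Theorem~\ref{theo:basis}, although (i) fails in general.
\end{remark}

\section{Examples}\label{sect:ex}
The Milnor fibre of $\sum x_j^{m_j}$ is equivariantly homotopy equivalent to the join of the sets $\mu_{m_j}$ of roots of unity. We use this model below.

\begin{example}
Let $f=x^m$ and $G=\mu_m$, with the tautological character $\chi$. Then $K^1_G(X_f)=0$, and $K_G^0(X_f)$ is the augmentation ideal of $R(G)$. For its basis $e_j=\chi^j(1-\chi)$, $1\le j\le m-1$, formula (\ref{eq:L}) gives
$$
L_{f,G}(e_j,e_k)=\frac1m\sum_{g\in\mu_m}g^{j-k}(1-g^{-1})=\delta_{j,k}-\delta_{j,k+1}.
$$
This is the Seifert form of the singularity $A_{m-1}$.
\end{example}

\begin{example}
Let $f=x^3y+xy^5$ and $G=\{\pm1\}$. This is the pair for which the determinant $128$ occurs in \cite{EG}. The representation is real and the Milnor number is $15$. The critical set of an invariant Morse perturbation consists of the origin and seven free orbits. By Lemma~\ref{lem:stab}, the origin contributes a copy of $R(G)$. Hence $\Lambda_{f,G}$ has a distinguished basis of $2+7=9$ vectors.
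\end{example}

\begin{example}
Let $f=x^3+y^3+z^3$ and let $G=\mu_3$ act by scalars. Then $\varphi_{f,G}$ is the identity. Every form satisfying (\ref{eq:mono}) is then skew-symmetric. So no choice of a lattice and of such a form admits a triangular basis with $\pm1$ on the diagonal. The hypothesis in Theorem~\ref{theo:basis}(ii) cannot be dropped.
\end{example}

\begin{example}\label{ex:odd}
Let $p$ be an odd prime and $G=\ZZ_p\times\ZZ_p$. Let $H_0,\dots,H_p$ be its subgroups of order $p$. Take $f=x_0^p+\dots+x_p^p$, where $G$ acts on $x_j$ by a character with kernel $H_j$. Let $\Gamma$ be the join of $p+1$ copies of $\mu_p$. Then $K^1_G(X_f)$ is the cokernel of $R(G)\to K_G^0(\Gamma_+)$.

The number $n=p+1$ is even. For $g\ne1$ one has $n_g=1$, and $G$ acts transitively on the Milnor fibre of $f^g$. So $\calH^1_{f,G}=0$ and $K^1_G(X_f)$ is finite. It is a $p$-group by the implication (i)$\Rightarrow$(ii) of Theorem~\ref{theo:torsion} for the other primes. Let us show that it is non-zero.

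Write $\Gamma=\mu_p*\Gamma'$, where the first factor corresponds to $x_0$. The complex $\Gamma'$ has dimension $p-1$, and $H_0$ acts freely on it. Let $\chi$ be a non-trivial character of $H_0$ and let $\xi=(1-\chi)^{(p+1)/2}$. The image of $1-\chi$ in the K-ring of $\Gamma'/H_0$ has skeletal filtration at least $2$. So the image of $\xi$ has filtration at least $p+1$ and vanishes. Hence $\xi$ lifts to the group $K^0_{H_0}({\rm Cone}\,\Gamma'/\Gamma')=K^0_G(\Gamma/\Gamma')$. We get a class on $\Gamma$ which restricts to $\xi$ at a vertex of the first factor and to zero on $\Gamma'$.

Suppose that this class comes from $\alpha\in R(G)$. Then $\alpha|_{H_0}=\xi$, and the character $\alpha$ vanishes on $H_1,\dots,H_p$, i.e., outside $H_0$. Since $(p+1)/2<p$, we get
$$
\langle\alpha,1\rangle_G=\tfrac1p\langle\xi,1\rangle_{H_0}=\tfrac1p\,,
$$
which is impossible.
\end{example}

\begin{example}\label{ex:two}
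Let $f=x^4+y^4+z^2+w^2$. Let $G\cong\ZZ_4\times\ZZ_2$ be generated by the diagonal matrices $g_1=(i,i,-1,1)$ and $g_2=(1,-1,-1,-1)$. Let $\Gamma=\mu_4*\mu_4$ and let $W$ be the real $(z,w)$-plane. Then $X_f$ is the cone of $\Gamma_+\wedge S^W\to S^W$, and there is an exact sequence
$$
K_G^1(S^W)\to K_G^1(\Gamma_+\wedge S^W)\to K_G^0(X_f).
$$
The first group is free by Proposition~\ref{prop:Morse}. It has rank zero by (K1), because $g_2$ reverses every line in $W$. So it vanishes.

The graph $\Gamma$ has two orbits of vertices and two free orbits of edges, and $\Gamma/G$ is a circle. The isotropy group $H$ of a vertex has order $2$ and acts on $W$ by $\pm1$. By (K2), $K_H^1(S^W)=0$ and $K^0_H(S^W)$ maps onto $K^0(S^W)=\ZZ$. Hence the middle group is the first cohomology group of the circle $\Gamma/G$ with coefficients in the orientation system of $W$. This system is non-trivial, since $\Gamma$ is connected and $g_1$ reverses the orientation of $W$. The middle group is therefore $\ZZ/2$, and it embeds in $K^0_G(X_f)$.
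\end{example}

\end{document}
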